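\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}\newcommand{\HH}{\mathbb H}\newcommand{\V}{\mathbb V}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\begin{document}
\title{Mazur's density conjecture for abelian varieties has at most polylogarithmically many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mazur's conjecture predicts that if the multiples of a rational point $P$ are Zariski dense in an abelian variety $A$, then their closure contains $A(\R)^0$. We prove unconditionally, and with no hypothesis on the rank, that among the exponentially many principally polarized pairs $(A,P)$ of given dimension and logarithmic height at most $h$, at most $h^C$ are minimal counter-examples. In a one-parameter family with a section that has no constant part, the conjecture holds for that section at all but $(\log H)^C$ rational parameters of height at most $H$.
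\end{abstract}

Let $A$ be an abelian variety over $\Q$. The identity component $A(\R)^0$ is a compact torus, and in general most of its closed subgroups are not algebraic. B.~Mazur [M] predicted that these never arise from rational points. This was part of a conjecture about arbitrary varieties, which was disproved in [CSS]. Even the finiteness of the number of components of the closure of the rational points is contradicted by the recent Diophantine definition of $\Z$ in $\Q$, cf.\ [BB]. Neither construction touches the following case, which we take in the form given by D.~Prasad [P].

\begin{conj}(Mazur) For every subgroup $G$ of $A(\Q)$ there is an abelian subvariety $B$ over $\Q$ such that $B(\R)^0$ is a subgroup of finite index in the Euclidean closure of $G$.
\end{conj}

The strongest general result requires a large rank.

\begin{thm}(Waldschmidt [W1]) Let $A$ be simple of dimension $g$. If $A(\Q)$ has rank at least $g^2-g+1$, its closure contains $A(\R)^0$.
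\end{thm}

Prasad stated an analogue for anisotropic tori and deduced it from Schanuel's conjecture, of which OpenAI announced a proof in December 2026. Schanuel's conjecture does not concern abelian logarithms, and we do not use it.

We treat groups of rank one, to which conjecture 1 reduces. We do not prove the conjecture. We prove that its counter-examples, if there are any, are polylogarithmically few in the whole moduli space.

\section{The theorems about abelian varieties}

Heights are absolute and logarithmic. We write $h_F$ for the stable Faltings height and $\hat h$ for the N\'eron--Tate height of a polarization.

A {\it pair} $(A,P)$ consists of an abelian variety $A$ over a number field $K\subset\R$ and a point $P\in A(K)$. It is a {\it counter-example} if $\Z P$ is Zariski dense in $A$ but its Euclidean closure does not contain $A(\R)^0$. A counter-example is {\it minimal} if $(A/B,\,P\bmod B)$ is not a counter-example for any non-zero abelian subvariety $B$ defined over a real number field. Minimality is automatic when $A$ is geometrically simple.

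The closure of a finitely generated group is the sum of the closures of the cyclic groups on its generators. So any failure of conjecture 1 has a minimal counter-example as a subquotient.

\begin{thm} For each $g$ there is a constant $C$ with the following property. For all $d,h\ge2$, the minimal counter-examples $(A,P)$, with $A$ principally polarized of dimension $g$ and
$$[K:\Q]\le d,\qquad h_F(A)\le h,\qquad \hat h(P)\le h,$$
fall into at most $(dh)^C$ isomorphism classes of polarized pairs over $\C$.
\end{thm}

There is a companion statement for families, in which minimality plays no role. Call a section of an abelian scheme over a connected complex variety $Y$ {\it constant} if it is a constant section of an abelian subscheme of the form $A_0\times Y$, where $A_0=0$ is allowed. Call a section $P$ of $\A\to S$ {\it free} if there is no connected finite \'etale cover of $S_\C$ over which a non-zero multiple of $P$ becomes constant in a non-zero quotient of $\A$. For instance, a non-torsion section is free if the generic fibre is geometrically simple and not isotrivial.

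\begin{thm} Let $S$ be a smooth, geometrically irreducible, locally closed subvariety of an affine space over $\Q$. Let $P$ be a free section of an abelian scheme $\A\to S$. There is a constant $C$ such that, for all $d,h\ge2$, some polynomial of degree at most $(dh)^C$, not identically zero on $S$, has the following property. If $x\in S(\R)$ is algebraic of degree at most $d$ and height at most $h$, and is not a zero of the polynomial, then the closure of $\Z P_x$ contains $\A_x(\R)^0$.
\end{thm}

\begin{cor} Let $S$ be as above, let $\A\to S$ have no non-zero isotrivial factor, and let $\Lambda$ be a finitely generated group of sections. Then conjecture 1 holds for every subgroup of $\Lambda_x$, for all $x\in S(\Q)$ of height at most $h$ outside the zeros of a polynomial of degree at most $h^C$ that is not identically zero on $S$.
\end{cor}

\noindent{\bf Remark 1:} The multiples of one minimal counter-example give $\gg h^{1/2}$ of them. So, for fixed $g$ and $d$, the number in theorem 2 is either always $0$, or lies between two positive powers of $h$ for large $h$. An exponent below $1/2$ would exclude counter-examples altogether. Our exponent is far larger.

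\medskip
\noindent{\bf Remark 2:} A counter-example is a linear relation, with integer coefficients, among certain determinants of periods and logarithms. Nothing bounds these coefficients. Counting theorems in the style of Bombieri and Pila [BP], such as the polylogarithmic ones of Binyamini [Bi], need such a bound. The $G$-function method of Bombieri [Bo] and Andr\'e [A1] does not, but it applies to points very near a fixed base point. The closest earlier work is that of Baldi, Binyamini and Urbanik [BBU], who use that method to prove that Hodge generic algebraic points are dense, and to exclude period relations of bounded degree at suitable points.

We combine the two methods and use no base point. The auxiliary function is of the kind introduced in [W3], and the zero estimate is a Wronskian argument in the manner of Shidlovskii. Theorem 3 has the shape of Masser's specialization theorem [Ma].

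\medskip
\noindent{\bf Example 1:} Let $f\in\Q[x]$ be any separable polynomial of degree $2g+1$. Consider the point $(t,1)-\infty$ on the Jacobian of $f(t)y^2=f(x)$. Over the curve $y^2=f(t)$ the family is constant and the section is the Abel--Jacobi map. As a curve generates its Jacobian, the section is free. So the closure of its multiples contains the real identity component for all but $O((\log H)^C)$ fractions $t$ with numerator and denominator at most $H$.

\medskip
\noindent{\bf Example 2:} Consider $(0,b)-\infty$ on the Jacobian of
$$y^2=x^{2g+1}+a_1x^{2g}+\cdots+a_{2g}x+b^2.$$
Translating $x$ moves the point along a fixed curve, so this section is also free. Among the $(2H+1)^{2g+1}$ integer parameters of size at most $H$, density fails for only $O(H^{2g}(\log H)^C)$. The family also shows that the total number of pairs of height at most $h$ grows exponentially.

\medskip
\noindent{\bf Example 3:} Theorem 2 also covers points that do not come from sections. Let $g\ge2$, and let $f$ run through the monic integer polynomials of degree $2g+1$ with coefficients at most $H$. For $100\%$ of them the Galois group is symmetric, and the Jacobian of $y^2=f(x)$ is then geometrically simple [Z]. Its Faltings height is $O(\log H)$, and by Torelli's theorem each polarized Jacobian occurs $O(H^{2g})$ times. Take $h=H^{1/(2C)}$ in theorem 2. We find that for $100\%$ of the $f$, {\it every} non-torsion rational point with $\hat h(P)\le H^{1/(2C)}$ generates a group whose closure contains the real identity component.

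\section{Some lemmas about abelian schemes}

\begin{lemma} Let $(A,P)$ be a pair of dimension $g$ such that the closure of $\Z P$ does not contain $A(\R)^0$. Then there are periods $\omega_1,\dots,\omega_{g-1}$ spanning a complex hyperplane $W\subset\Lie A_\C$ which contains a logarithm $u$ of a non-zero multiple of $P$. If the pair is a minimal counter-example, $W$ contains the Lie algebra of no non-zero abelian subvariety.
\end{lemma}

\pf A non-zero multiple of $P$ lies in a subtorus $Z\subset A(\R)^0$ of codimension one. The real space $\Lie Z$ is spanned by $g-1$ periods. Let $W$ be its complexification.

The largest abelian subvariety $B$ with $\Lie B\subset W$ is stable under complex conjugation, so it is defined over a real number field. Since $B(\R)^0\subset Z$, the image of $Z$ in $(A/B)(\R)^0$ has codimension one. For a minimal counter-example this forces $B=0$. \hfill$\Box$

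\medskip
Let $X$ be a smooth variety over $\Q$, and let $\mathcal E$ be a vector bundle on $X$ with an integrable connection defined over $\Q$. Let $\V$ be a local system of finite-dimensional $\Q$-vector spaces consisting of complex horizontal sections of $\mathcal E$.

A {\it relation} at a point $x\in X(K)$, where $K\subset\C$ is a number field, consists of a $K$-linear form $\eta$ on $\mathcal E_x$ and an element $b\in\V_x$ such that $\eta b=0$. It has {\it size} $(d,h)$ if $[K:\Q]\le d$ and $x$ has height at most $h$. No condition is placed on the heights of $\eta$ and $b$.

Let $Y\ni x$ be a smooth connected complex subvariety. The {\it connected monodromy group} $\G$ of $Y$ is the identity component of the Zariski closure of the image of $\pi_1(Y,x)$ in $GL(\mathcal E_x\otimes\C)$. It is unchanged on passing to a dense open subset or to a finite \'etale cover. The relation {\it persists along} $Y$ if $\eta\sigma b=0$ for all $\sigma\in\G$.

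Now let $P$ be a section of an abelian scheme $\A\to X$ of relative dimension $g$. Let $\HH$ be the local system $H_1(\A_x,\Q)$, and let $\tilde\HH$ have fibres
$$\{(a,u)\in\Z\times\Lie\A_x:\ \exp u=aP_x\}\otimes\Q .$$
It is an extension of $\Q$ by $\HH$, the Betti realization of the 1-motive $[\Z\to\A]$, cf.\ [D, III, \S10]. The de Rham realization $\mathcal D$ is a bundle with connection over $\Q$ whose horizontal sections form $\tilde\HH\otimes\C$. It is an extension of the trivial connection by the Gauss--Manin connection on $H_1$. There is a map of bundles $\mathcal D\to\Lie\A$, defined over $\Q$, which sends $(a,u)$ to $u$.

\begin{lemma} Let $Y$ be a smooth connected complex subvariety of $X$. Over some connected finite \'etale cover $Y'$ of $Y$ there is an abelian subscheme $\B\subset\A$ such that:

(a) the connected monodromy group of $\mathcal D$ contains the maps $(a,u)\mapsto(a,u+a\theta)$ for all $\theta\in H_1(\B_x,\C)$;

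(b) a non-zero multiple of $P$ is constant in $\A/\B$.
\end{lemma}

\pf This is a standard consequence of [A2]. Choose $Y'$ so that the Zariski closure $\G$ of the monodromy is connected. The elements of $\G$ acting trivially on $\HH$ have the form in (a), and the $\theta$ that occur form the complexification of a local subsystem $\mathbb U\subset\HH$.

The system $\tilde\HH$ underlies an admissible variation of mixed Hodge structure. By Andr\'e's normality theorem [A2, Theorem 1], $\G$ is normal in the Mumford--Tate group at a very general point. So $\mathbb U$ is stable under that group, and is a subvariation of Hodge structure. Hence $\mathbb U=H_1(\B)$ for an abelian subscheme $\B$, by [D, II, 4.4.3].

The group $\G$ acts on $\tilde\HH/\mathbb U$ through its image in $GL(\HH)$, which is reductive [D, II, 4.2.6]. So there is an invariant vector $(a,u)$ with $a\ne0$. By the theorem of the fixed part [SZ], the invariants form a constant subvariation. Its part of weight $-1$ is $H_1$ of a constant abelian subscheme $A_0\times Y'$ of $\A/\B$, and its quotient by $F^0$ is $\Lie A_0$. Thus $u$ is a constant element of $\Lie A_0$. After clearing denominators, $aP=\exp u$ is constant in $\A/\B$. \hfill$\Box$

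\begin{lemma} Let $x\in X(K)$, and let $W,u,\omega_1,\dots,\omega_{g-1}$ be as in the first assertion of lemma 1 for the complex pair $(\A_x,P_x)$. They give a relation at $x$ for $\mathcal E=\wedge^g\mathcal D$ and $\V=\wedge^g\tilde\HH$. If it persists along $Y$, then $\Lie\B_x\subset W$, with $\B$ as in lemma 2.
\end{lemma}

\pf Let $\eta$ come from a non-zero $K$-rational volume form on $\Lie\A_x$, and let
$$b=(a,u)\wedge(0,\omega_1)\wedge\cdots\wedge(0,\omega_{g-1}),\qquad a\neq0.$$
Then $\eta b=\det(u,\omega_1,\dots,\omega_{g-1})=0$. If the relation persists, lemma 2(a) lets us replace $u$ by $u+a\theta$ for any period $\theta$ of $\B_x$. So these periods lie in $W$, and they span $\Lie\B_x$. \hfill$\Box$

\section{Some lemmas about differential systems}

Call a connection {\it geometric} if it is an iterated extension of Gauss--Manin connections of smooth proper families over $\Q$. This class is stable under duals, direct sums and direct images by finite \'etale maps. It contains $\wedge^g\mathcal D$, which is an extension of $\wedge^{g-1}H_1$ by $\wedge^gH_1$.

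In this section and the next, $\mathcal E$ is a geometric connection on a trivial bundle over
$$U=\{D\ne0\}\subset\mathbb A^n,\qquad 0\neq D\in\Z[t_1,\dots,t_n].$$
We write its sections as columns. Horizontal sections of the dual are rows $\gamma$, and they satisfy $\partial^\alpha\gamma/\alpha!=\gamma M_\alpha$ for certain matrices $M_\alpha$ of rational functions. Replacing $D$ by an integer multiple of a power, we may assume that $\alpha!D^{|\alpha|}M_\alpha$ has entries in $\Z[t]$, of degree $O(|\alpha|)$. The letters $c$ and $C$ denote constants that depend only on $U$, $\mathcal E$ and $\V$, and may change from line to line.

We use the known fact that geometric connections have finite size, cf.\ [A1], and [AB], [DV] for several variables:

\medskip
\noindent(G) {\it For every $T\ge1$ there is a positive integer $q_T\le c^T$ such that $q_TD^{|\alpha|}M_\alpha$ has entries in $\Z[t]$ whenever $|\alpha|\le T$.}

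\medskip
\noindent We recall the reason. For a Gauss--Manin connection and almost all primes $p$, the Frobenius structure bounds the $p$-adic Gauss norm of $M_\alpha$ by $(p|\alpha|)^c$, and this norm is at most $1$ if $p>|\alpha|$. Each remaining prime costs at most $c^{|\alpha|}$. An extension costs one integration, and so a factor $\operatorname{lcm}(1,\dots,T)$.

The next lemma is a covering of the kind studied in [FY].

\begin{lemma} For $\Theta\ge2$, the set $\{t\in\C^n:|t|\le e^\Theta,\ |D(t)|\ge e^{-\Theta}\}$ is covered by at most $c\Theta^n$ open sets $\Omega_{1/2}$ of the following kind. There is a biholomorphic map $z$ from an open set $\Omega_2\subset U(\C)$ onto the polydisc of radius $2$, and $\Omega_\rho$ is the preimage of the polydisc of radius $\rho$. Moreover:

(a) $z_j=p_j/p_0$, where the $p_j$ are polynomials of degree at most a constant $c_0$, and $p_0$ has no zero on $\Omega_2$;

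(b) $|t|\le e^{c\Theta}$ on $\Omega_2$;

(c) the ball of radius $e^{-c\Theta}$ about any point of $\Omega_{1/2}$ lies in $\Omega_1$.
\end{lemma}

\pf Embed $U$ by $(t,1/D)$. Resolve its projective closure so that the boundary is a divisor with simple normal crossings. Cover the result by finitely many small polydiscs, with coordinates $w_j$ that are rational functions and extend to coordinates on much larger polydiscs, and with boundary $w_1\cdots w_r=0$.

On such a polydisc, $\max(1,|t|,|1/D|)$ is comparable to the inverse of a monomial in $|w_1|,\dots,|w_r|$ with positive exponents. So $|w_j|\ge e^{-c\Theta}$ for $j\le r$ on our set. The resulting annulus is covered by $O(\Theta)$ discs $|w_j-a|<|a|/8$ with centres in it. On such a disc put $z_j=4(w_j-a)/|a|$. For $j>r$ use finitely many fixed discs.

Property (a) follows on writing the $w_j$ in lowest terms. The functions $t_i$ and $\partial w_j/\partial t_i$ have poles only along the boundary. Hence $t$ and $\partial z/\partial t$ are at most $e^{c\Theta}$ on $\Omega_2$, which gives (b) and (c). \hfill$\Box$

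\medskip
Fix $d,h\ge2$. Let $Y\subset\mathbb A^n$ be a closed $\Q$-irreducible subvariety that meets $U$, of dimension $k\ge1$ and degree $\Delta$. Put $L=\Delta dh$, and call a quantity {\it tame} if it is at most $L^C$.

The part of $Y$ at infinity has dimension $k-1$. Choose linear forms $s_1,\dots,s_k$ in $t$ in turn, so that each vanishes on no component of the set at infinity cut out by the previous ones. There are at most $\Delta$ components at each stage, so the coefficients can be taken in $\{0,1,\dots,\Delta\}$. Then $s:Y\to\mathbb A^k$ is finite of degree at most $\Delta$, and $|t|/(1+|s|)$ is bounded on $Y$.

Let $F_j(s,y)$ be the primitive irreducible integer polynomial with $F_j(s,t_j)=0$ on $Y$. Its degree is at most $\Delta$. Put
$$J=D\prod_{j=1}^n\frac{\partial F_j}{\partial y}(s,t_j),\qquad Y^\circ=Y\setminus\{J=0\}.$$
Then $Y^\circ$ is smooth and dense in $Y$, and $s$ gives local coordinates on it.

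\begin{lemma} Let $E\subset Y$ be a finite set of points of degree at most $d$ and height at most $h$. Either some rational polynomial of degree at most $\Delta$ vanishes on $E$ but not on $Y$, or all the $F_j$ have tame height.
\end{lemma}

\pf Suppose the first alternative fails. Up to a scalar, $F_j$ is then the only polynomial of degree at most $\deg F_j$ that vanishes at $(s(x),x_j)$ for all conjugates $x$ of points of $E$. This is a linear system in a tame number of unknowns, and its rows have tame height. Apply Cramer's rule. \hfill$\Box$

\medskip
For $x\in Y^\circ$, let $t(\epsilon)$ be the parametrization of $Y$ near $x$ by $\epsilon=s-s(x)$. Put $\Pi_x(t)=\sum M_\alpha(x)(t-x)^\alpha$, so that $\gamma\Pi_x(t)$ is the horizontal row with value $\gamma$ at $x$.

\begin{lemma} Suppose the $F_j$ have tame height. There is a tame $\Xi\ge1$ with the following properties, for every $x\in Y^\circ$ of degree at most $d$ and height at most $h$.

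(a) For all $T\geq 1$, the Taylor coefficients of order at most $T$ of $\Pi_x(t(\epsilon))$ lie in $\Q(x)$, and together they form a vector of height at most $\Xi T$.

(b) The series $t(\epsilon)$ converges for $|\epsilon|\le e^{-\Xi}$, and $|t(\epsilon)-x|\le e^{\Xi}|\epsilon|$ there.
\end{lemma}

\pf Let $v$ run over the places of $\Q(x)$. Sums over $v$ carry the weights used in the height.

Divide $F_j(s(x)+\epsilon,x_j+\xi)=0$ by the coefficient of $\xi$. The equation becomes $\xi=\Psi(\epsilon,\xi)$, where $\Psi$ has no constant term and no term in $\xi$ alone of degree one. Let $\kappa_v\ge1$ be the largest of $1$ and the $v$-adic sizes of the coefficients of these polynomials $\Psi$. Then $\sum\log\kappa_v$ is tame.

After the substitution $\xi=\xi'/\kappa_v$, $\epsilon=\epsilon'/\kappa_v^2$, all coefficients have size at most $1$. So the coefficient of $\epsilon^\beta$ in $\xi$ is at most $(c_v\kappa_v^2)^{|\beta|}$. Here $c_v=1$ at finite places, and $c_v$ is a constant at infinite places by the method of majorants. This is Eisenstein's theorem, and it gives (b).

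Put $\rho_v=c_v\max(1,|x|_v,|D(x)|_v^{-1})^c$. At a finite place, (G) gives
$$|M_\alpha(x)|_v\le|q_T|_v^{-1}\rho_v^{|\alpha|}\qquad(|\alpha|\le T).$$
At an infinite place, Gronwall's inequality bounds $\Pi_x$ by a constant on the polydisc of radius $1/\rho_v$. So $|M_\alpha(x)|_v\le c\rho_v^{|\alpha|}$.

Substitute one series into the other. The coefficients of order at most $T$ are bounded by $(c_v\rho_v\kappa_v^2)^T$, multiplied by $|q_T|_v^{-1}$ at finite places. Summing the logarithms gives (a). \hfill$\Box$

\begin{lemma}(Waldschmidt and Skoda [W2]) If a non-zero polynomial of degree $\delta$ vanishes to order at least $T\geq1$ at each point of a finite subset of $\C^k$, then some non-zero polynomial of degree at most $k\delta/T$ vanishes on that subset.
\end{lemma}

\section{Relations that do not persist lie on a hypersurface}

We keep the notation of section 3. A relation at $x\in Y\cap U$ is said to persist along $Y$ if $x$ is a smooth point of $Y$ and the relation persists along the connected component through $x$ of the smooth locus of $Y\cap U$.

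\begin{prop} Suppose that a finite set of points of $Y\cap U$ each carry a relation of size $(d,h)$ that does not persist along $Y$. Then some rational polynomial of degree at most $(\Delta dh)^C$ vanishes at all these points but not on $Y$.
\end{prop}

\pf By lemma 5 we may assume that the $F_j$ have tame height. The polynomial $J$ takes care of the points outside $Y^\circ$.

By Liouville's inequality, the other points lie in the set covered in lemma 4, with $\Theta=cL$. Each $Y^\circ\cap\Omega_{1/2}$ is a union of connected components of a real semialgebraic set, defined by a bounded number of conditions of degree $O(\Delta)$. By the Milnor--Thom bound it has a tame number of components. We may multiply a tame number of polynomials together. So we may assume that all the points $x_i$ lie in one component $Z$ of one such set.

\medskip
\noindent{\it Step 1: one hyperplane contains all the relations.}
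Choose a basis $b_1,\dots,b_\nu$ of $\V$ on $\Omega_2$. Replace $\mathcal E$ by $\mathcal E^\nu$, of rank $N$ say, and let $f=(b_1,\dots,b_\nu)$, a horizontal column. If the relation at $x_i$ is $(\eta,\sum\beta_jb_j)$, put $\gamma_i=(\beta_1\eta,\dots,\beta_\nu\eta)$. This row is defined over a field of degree at most $d$ that contains $\Q(x_i)$. Extend it to a horizontal row $\gamma_i(t)$ on $\Omega_2$. Then
$$\gamma_i(t)f(t)=0\qquad\text{for all $i$ and all }t\in\Omega_2 .$$

For $t\in Z$, let $\G_t$ be the connected monodromy group of $Y^\circ$ at $t$. Let $\Sigma_t$ be the union of the Zariski closures of the irreducible cones $\C\gamma_i(t)\G_t$. Parallel transport in $Z$ identifies these sets, so they have a common Hilbert function $\chi(m)$, and $1\le\chi(m)\le(m+1)^N$.

As no relation persists, the linear form $\gamma\mapsto\gamma f(t)$ vanishes on no component of $\Sigma_t$. It is therefore not a zero divisor in the homogeneous coordinate ring of $\Sigma_t$. The $\gamma_i(t)$ lie in $\Sigma_t$ and are killed by this form. So the tensors $\gamma_i(t)^{\otimes m}$ span a space of dimension
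$$\chi_0\le\chi(m)-\chi(m-1).$$
The linear dependences among these tensors do not depend on $t\in\Omega_2$.

Put $\lambda=c_1L^2$, where $c_1$ is a large constant, and put $\Gamma=3\Delta c_0^k\lambda^{k+1}$. Suppose that $\chi(m)-\chi(m-1)>\chi(m)/\Gamma$ for $1\le m\le m_0$. Then $e^{m_0/\Gamma}<(m_0+1)^N$, which is false for $m_0=\lceil c\Gamma^2\rceil$. So we may fix $m\le m_0$ with
\begin{equation}\label{gain}\chi(m)\ge\Gamma\chi_0 .\end{equation}
The number $m_0$ is tame and does not depend on the points.

\medskip
\noindent{\it Step 2: the auxiliary polynomial.}
Let $\ell$ be a large integer and put $V=\lambda\ell$. The symbols $O$ and $o$ refer to $\ell\to\infty$, with the relations fixed. This is how their unknown heights drop out.

Choose $\chi(m)$ monomials $\mu(\gamma)$ of degree $m$ that are linearly independent on $\Sigma_{t_0}$, for some $t_0\in Z$. By continuity they remain independent on $\Sigma_t$ for $t$ near $t_0$. Consider
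$$Q=\sum_\mu\sum_{|\beta|\le\ell}q_{\mu\beta}\,s^\beta\mu(\gamma),\qquad \Phi_i(t)=Q(s(t),\gamma_i(t)),$$
with integers $0\le q_{\mu\beta}\le e^\ell$. There are at least $\exp(\chi(m)\ell^{k+1}/k!)$ such $Q$.

On $\Omega_{3/2}$ each function $s^\beta\mu(\gamma_i(t))$ is at most $e^{cL\ell+O(1)}$. By Cauchy's inequalities, its Taylor polynomial in $z$ of degree $\lfloor V\rfloor$ approximates it on $\Omega_1$ to within $e^{cL\ell-V/3}$. So on $\Omega_1$ the function $\Phi_i$ is within $e^{-V/4}$ of a polynomial in $z$ of degree at most $V$, and this polynomial is bounded there by $e^{V/4}$.

By lemma 4(a) and the Hilbert polynomial of $Y$, the restrictions of such polynomials to $Y\cap\Omega_1$ form a space of dimension at most $(1+o(1))\Delta(c_0V)^k/k!$. Take $\chi_0$ indices $i$ whose tensors $\gamma_i^{\otimes m}$ span all the others. The corresponding tuples of restrictions lie in a ball of radius $e^{V/4}$, for the supremum norm, in a space of real dimension
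$$\delta\le(2+o(1))\chi_0\Delta(c_0V)^k/k!.$$
This ball is covered by $(3e^{V/2})^\delta\le e^{V\delta}$ balls of radius $e^{-V/4}$. By (\ref{gain}) there are more choices of $Q$ than balls.

Subtracting two choices that fall in the same ball, we obtain $Q\ne0$ with integer coefficients of size at most $e^\ell$, such that $|\Phi_i|\le4e^{-V/4}$ on $Y\cap\Omega_1$ for the chosen indices. The other $\Phi_i$ are fixed linear combinations of these. Hence
\begin{equation}\label{small}|\Phi_i|\le e^{-V/5}\quad\text{on }Y\cap\Omega_1,\quad\text{for all }i.\end{equation}

\medskip
\noindent{\it Step 3: vanishing.}
Enlarge the number $\Xi$ of lemma 6, keeping it tame, so that at each $x_i$ the map $t(\epsilon)$ sends $|\epsilon|\le e^{-\Xi}$ into $\Omega_1$. This is possible by lemmas 4(c) and 6(b). Put $T=\lfloor\ell/(m\Xi)\rfloor$.

Consider a Taylor coefficient of order at most $T$ of $\Phi_i(t(\epsilon))$. It is algebraic of degree at most $d$. Its height is at most
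$$\ell+cL\ell+m\Xi T+o(\ell)\le c'L\ell .$$
The first three terms come from the $q_{\mu\beta}$, the powers of $s(x_i)+\epsilon$, and the $m$ factors taken from $\Pi_{x_i}$. The vector $\gamma_i$ contributes only $O(1)$, and $c'$ does not depend on $c_1$.

If this coefficient is non-zero, its absolute value is at least $e^{-c'L^2\ell}$, by Liouville's inequality. By (\ref{small}) and Cauchy's inequalities it is at most $e^{-V/5+\Xi T}\le e^{-c_1L^2\ell/5+\ell}$. For $c_1$ large these bounds are incompatible. So $\Phi_i|_Z$ vanishes to order at least $T$ at $x_i$, for every $i$.

\medskip
\noindent{\it Step 4: discarding some of the points.}
Let $I$ be the set of $i$ for which $\Phi_i$ is not identically zero on $Z$. If $i\notin I$, analytic continuation in $Y^\circ$ shows that $Q(s(t),\cdot)$ vanishes on $\C\gamma_i(t)\G_t$ for all $t\in Z$. On the other hand, for general $t$ near $t_0$, the form $Q(s(t),\cdot)$ is a non-trivial combination of the chosen monomials, so it does not vanish on $\Sigma_t$. Thus $I$ is not empty, and {\it discarding the points indexed by $I$ strictly lowers $\chi(m)$.}

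\medskip
\noindent{\it Step 5: the discarded points lie on a hypersurface.}
Let $\mathcal S$ be the span of the $\gamma(t)^{\otimes m}$, as $\gamma$ runs over all horizontal rows on $\Omega_2$. Its dimension is $N_m\le(m+1)^N$. At each point it is dual to the space of forms of degree $m$. Pairing $\mathcal S$ with $Q$ gives a space of functions on $Z$, of dimension $r$ say, with $1\le r\le N_m$. A basis of this space has a non-zero generalized Wronskian, formed with derivatives $\partial_s^{\alpha_1},\dots,\partial_s^{\alpha_r}$ of order less than $r$.

The differential system, together with the equations $F_j=0$, gives forms $Q_1,\dots,Q_r$ of degree $m$ in $\gamma$ such that, on $Z$,
$$\partial_s^{\alpha_a}\,Q(s,\gamma(t))=Q_a(t,\gamma(t))\qquad\text{for every horizontal row }\gamma .$$
After multiplication by a fixed power of $J$, their coefficients are rational polynomials in $t$ of degree at most $\ell+O(1)$. The resulting $r\times N_m$ matrix of coefficients has rank $r$, because the Wronskian is non-zero. Let $R$ be an $r\times r$ minor that does not vanish on $Y$. Its degree is at most $N_m\ell+O(1)$.

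Let $i\in I$. Take a basis of $\mathcal S$ whose first element is $\gamma_i^{\otimes m}$ and whose last $N_m-r$ elements pair to zero with $Q$ on $Z$. The matrix of this basis is holomorphic and invertible. Multiplying the matrix of coefficients by it gives a matrix with only $r$ non-zero columns. By step 3, the first of them vanishes to order at least $T-r$ at $x_i$. By the Cauchy--Binet formula, so does $R|_Z$.

The norm of $R$ from $\Q(Y)$ to $\Q(s)$ is a non-zero polynomial in $s$. It has degree at most $\Delta\deg R$, since $|t|/(1+|s|)$ is bounded on $Y$. Near $s(x_i)$ it is the product of $R|_Z$ and a bounded function. So it vanishes to order at least $T-r$ at $s(x_i)$, and hence at all conjugates of $s(x_i)$.

By lemma 7, for large $\ell$ these points are zeros of a non-zero polynomial in $s$ of degree at most $2k\Delta N_mm\Xi$. This degree is tame. The set of points is Galois stable, so the polynomial can be taken over $\Q$. It does not vanish on $Y$.

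\medskip
Now discard the points indexed by $I$ and start again with those that remain. By step 4, each round lowers $\sum_{m\le m_0}\chi(m)$. So no point is left after at most $(m_0+1)^{N+1}$ rounds. The product of the polynomials found in step 5 proves the proposition. \hfill$\Box$

\section{Proposition 1 implies theorems 2 and 3}

Let $X$ be a smooth irreducible variety over $\Q$, with a geometric connection $\mathcal E$ and a local system $\V$. A dense open subset of $X$ has a finite \'etale map $\pi$ onto an open set $U\subset\mathbb A^n$. If $X$ lies in an affine space, $\pi$ can be taken linear. After shrinking $U$, proposition 1 applies to $\pi_*\mathcal E$ and $\pi_*\V$.

A relation of size $(d,h)$ at $x$ gives one of size $(d,ch)$ at $\pi(x)$, on extending $\eta$ and $b$ by zero to the other sheets. The loops in a subvariety $Y$ that lift to loops at $x$ form a subgroup of finite index. So the new relation persists along $Y$ exactly when the old one persists along the component of $\pi^{-1}(Y)$ through $x$.

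By Northcott's theorem there are only finitely many points of bounded degree and height. We always choose one relation at each.

\medskip
\noindent{\bf Proof of theorem 3:} Take $X=S$. Since $P$ is free, lemma 2(b) gives $\B=\A$ for $Y=S_\C$. By lemmas 1 and 3, each point at which density fails carries a relation that does not persist along $S_\C$. Apply proposition 1 with $Y=\mathbb A^n$, and pull the polynomial back by $\pi$. Then multiply it by a fixed polynomial that vanishes on the part of $S$ which was removed, but not on $S$. \hfill$\Box$

\medskip
\noindent{\bf Proof of corollary 1:} Let $P_1,\dots,P_r$ generate $\Lambda$. Let $\A'\subset\A^r$ be the abelian subscheme whose generic fibre is the identity component of the Zariski closure of $\Z(P_1,\dots,P_r)$. A non-zero multiple of $(P_1,\dots,P_r)$ is a section of $\A'$, and it is free because $\A'$ has no isotrivial factor. Apply theorem 3 to it.

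Every element of $\Lambda$ is the image of $(P_1,\dots,P_r)$ under a homomorphism $\phi:\A^r\to\A$. This maps $\A'_x(\R)^0$ onto $B(\R)^0$, where $B=\phi(\A'_x)$. So conjecture 1 holds for all cyclic subgroups of $\Lambda_x$, and hence for all its subgroups. \hfill$\Box$

\medskip
\noindent{\bf Proof of theorem 2:} Let $X$ be the total space of the universal principally polarized abelian scheme with level 3 structure, regarded as a quasi-projective variety over $\Q$. Pull the abelian scheme back to $X$, and let $P$ be the tautological section.

A pair as in the theorem gives a point of $X$ of degree at most $cd$ and height at most $ch$. Indeed, the height on the moduli space is at most $c\max(1,h_F)$ by [F]. The difference between the Weil and N\'eron--Tate heights in a fibre is at most a constant times the maximum of $1$ and the height of the base point [DGH, Theorem A.1].

By Noetherian induction, $X$ is a finite union of pieces that are either finite or have a map $\pi$ as above. It suffices to treat one piece of the second kind. Attach to each minimal counter-example the relation given by lemmas 1 and 3.

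Start with $Y=\mathbb A^n$ and set aside the points whose relations persist along $Y$. By proposition 1 and B\'ezout's theorem, the others lie on subvarieties of smaller dimension and of total degree at most $(\Delta dh)^C$. Repeat this on each $\Q$-irreducible component. In dimension zero every relation persists, so the process stops after at most $n$ steps.

We obtain at most $(dh)^C$ smooth connected complex subvarieties of $X$. Each of our points $x$ lies on one of them, say $\tilde Y$, along which its relation persists.

By lemma 3 and the second assertion of lemma 1, the subscheme $\B$ attached to $\tilde Y$ is zero. So, over a connected finite \'etale cover of $\tilde Y$, a non-zero multiple of $P$ is a constant section of a constant abelian subscheme. As $\Z P_x$ is Zariski dense in $\A_x$, this subscheme is all of $\A$. The base is connected, so $P$ and the polarization are constant as well. Thus all points of $\tilde Y$ give isomorphic polarized pairs, and there are at most $(dh)^C$ classes. \hfill$\Box$

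\section{The analogue for tori}

The same argument gives an unconditional form of Prasad's conjecture, with exceptions. The full statement follows from Schanuel's conjecture, by [P].

\begin{thm} Let $\mathbb T$ be an anisotropic torus of dimension $n\ge1$ over $\Q$, embedded in an affine space, and let $\Gamma$ be an arithmetic subgroup. Consider the $x\in\mathbb T(\Q)$ of height at most $h$, where $h\geq2$, for which the closure of $x^\Z$ in $\Gamma\backslash\mathbb T(\R)$ does not contain the identity component. They are zeros of a polynomial of degree at most $h^C$ that does not vanish on $\mathbb T$.
\end{thm}

\pf The identity component is $\Lie\mathbb T(\R)/\Lambda$, for a lattice $\Lambda$. On the trivial bundle over $\mathbb T$ with fibre $\Q\oplus\Lie\mathbb T$, take the connection whose horizontal sections are $(a,\,a\log x+\text{constant})$. It is an extension of trivial connections, so its $n$th exterior power $\mathcal E$ is geometric. Let $\V$ be spanned over $\Q$ by the $n$-fold exterior products of the branches of $(1,\log x)$ and the elements of $(0,\Lambda)$.

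At a point of the stated kind there are independent $\omega_1,\dots,\omega_{n-1}\in\Lambda$, an element $\omega_0\in\Lambda$, and a logarithm $u$ of a non-zero power of $x$, such that
$$\det(u+\omega_0,\omega_1,\dots,\omega_{n-1})=0.$$
This is a relation, as in lemma 3. The connected monodromy group translates $u$ by arbitrary elements of $\Lie\mathbb T_\C$, so the relation does not persist. We conclude as in the proof of theorem 3. \hfill$\Box$

\end{document}
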